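\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath,color,framed}
\usepackage[hidelinks]{hyperref}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\textbf{Brezin--Gross--Witten correlators and Lagrange interpolation}}

\bigskip
Claude. Autonomous unpublished manuscript
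\end{center}

\begin{abstract}
Bertola and Ruzza, and independently Dubrovin, Yang and Zagier, found closed formul\ae\ for all the correlators of the generalized Brezin--Gross--Witten tau function. We give a short algebraic proof, starting from the determinant that defines the tau function. The $n$--point function is read off a determinant of size $2n$ whose variables lie infinitesimally close to $n$ pairs of opposite points. In a Lagrange basis the matrix is an infinitesimal perturbation of the identity, and the formula is the $n$th term of the series for $\log\det$. No Riemann--Hilbert problem, integrable hierarchy or Virasoro constraint is used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

The weak coupling expansion of the unitary matrix model of \cite{BG80,GW80}, deformed by a parameter $\nu$ as in \cite{MMS96,Al18}, is a formal series $\tau(\bt;\nu)$ in the times $\bt=(t_0,t_1,\dots)$. It is called the generalized Brezin--Gross--Witten (gBGW) tau function, and its definition is recalled in Sec.~\ref{secdef}. For $\nu=0$ its logarithm generates the intersection numbers of $\psi$--classes with Norbury's class $\Theta_{g,n}$ \cite{No23,CGG22}.

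The correlators are collected in the series\footnote{The displays defining $S_n$ and stating the one--point formula in \cite{BR19} have $\tau$ in place of $\log\tau$. This makes no difference for $n=1$. For $n\geq2$ the logarithm is needed, and it is what the proof in \cite[Sec.~2.3]{BR19} computes.}
\begin{equation}\label{defS}
S_n(z_1,\dots,z_n;\nu):=\sum_{\ell_1,\dots,\ell_n\geq0}\frac{1}{z_1^{\ell_1+1}\cdots z_n^{\ell_n+1}}
\left.\frac{\pa^n\log\tau(\bt;\nu)}{\pa t_{\ell_1}\cdots\pa t_{\ell_n}}\right|_{\bt=0},\qquad n\geq1.
\end{equation}
All of them can be expressed through the matrix
\begin{equation}\label{defU}
\renewcommand*{\arraystretch}{1.6}
\cU(z):=\sum_{k\geq0}\frac{(2k-1)!!}{k!\,(8z)^k}
\begin{bmatrix}
\frac12\left(\frac12-\nu\right)_{k+1}\left(\frac12+\nu\right)_k&\left(\frac12-\nu\right)_k\left(\frac12+\nu\right)_k\\
-z\left(\frac12-\nu\right)_{k+1}\left(\frac12+\nu\right)_{k-1}&-\frac12\left(\frac12-\nu\right)_{k+1}\left(\frac12+\nu\right)_k
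\end{bmatrix}.
\end{equation}
Here $(\alpha)_k$ is the rising factorial and $(-1)!!=1$. The lower left entry of the term $k=0$ is $z$, in agreement with the convention $(\alpha)_{-1}=1/(\alpha-1)$.

Our purpose is to give an elementary proof of the main theorem of Bertola and Ruzza.

\begin{shaded}
\begin{theorem}[{\cite[Thm.~1.1]{BR19}}]\label{thm}
Let $\nu\in\C$. For every $\ell\geq0$,
\begin{equation}\label{onepoint}
\left.\frac{\pa\log\tau(\bt;\nu)}{\pa t_\ell}\right|_{\bt=0}
=\frac{(2\ell-1)!!}{2^{3\ell+2}(\ell+1)!}\left(\frac12-\nu\right)_{\ell+1}\left(\frac12+\nu\right)_{\ell+1},
\end{equation}
and for every $n\geq2$,
\begin{equation}\label{npoint}
S_n=\frac{(-1)^{n-1}}{n}\sum_{\iota\in\mathfrak S_n}
\frac{\tr\left(\cU(z_{\iota_1})\cdots\cU(z_{\iota_n})\right)}{(z_{\iota_1}-z_{\iota_2})\cdots(z_{\iota_{n-1}}-z_{\iota_n})(z_{\iota_n}-z_{\iota_1})}
-\frac{z_1+z_2}{(z_1-z_2)^2}\,\delta_{n,2}.
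\end{equation}
\end{theorem}
\end{shaded}

\noindent Equation \eqref{npoint} is an identity in the field of fractions of $\C[[z_1^{-1},\dots,z_n^{-1}]]$. Its case $\nu=0$ is used in the study of the large genus asymptotics of Norbury's intersection numbers \cite{EGGGL23,GNYZ24}.

The proof has two ingredients, an eigenvector equation for $\cU$ (Lemma~\ref{lemmaU}) and a change of basis in the determinant defining $\tau$ (Prop.~\ref{propdet}). We state them next and compare the argument with earlier ones in Sec.~\ref{secearlier}. The proofs are in Sec.~\ref{secproofs}.

\subsection{The gBGW tau function}\label{secdef}

Let $I_\alpha$ be the modified Bessel function. As $\la\to\infty$ in a sector around the positive axis, the function $2\sqrt{\pi\la}\,\mathrm e^{-2\la}I_\alpha(2\la)$ has the asymptotic expansion \cite[9.7.1]{AS65}
\[
f_\alpha(\la):=\sum_{m\geq0}\frac{\left(\frac12-\alpha\right)_m\left(\frac12+\alpha\right)_m}{m!\,(4\la)^m}.
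\]
Put $\phi_k(\la):=\la^{k-1}f_{k-1-\nu}(\la)$ for $k\geq1$. Following \cite[Sec.~1.1]{BR19}, the gBGW tau function is the formal series, with $\tau(0;\nu)=1$, such that for every $N$
\begin{equation}\label{deftau}
\tau(\bt;\nu)=\frac{\det[\phi_k(x_j)]_{k,j=1}^N}{\Delta(x_1,\dots,x_N)}
\qquad\text{when}\qquad
t_\ell=\frac{1}{2\ell+1}\sum_{j=1}^Nx_j^{-2\ell-1},
\end{equation}
where $\Delta(x_1,\dots,x_N)=\prod_{i<j}(x_j-x_i)$. It is well known that this defines a unique series; for completeness we check it in App.~\ref{app}.

\subsection{The Bessel system}

The only further property of Bessel functions that we need is $I_\alpha'(x)=I_{\alpha\pm1}(x)\pm\frac\alpha xI_\alpha(x)$ \cite[9.6.26]{AS65}. On the asymptotic expansions it reads
\[
\cD f_\alpha=\la f_{\alpha\pm1}\pm\frac\alpha2f_\alpha,\qquad
\cD:=\frac\la2\frac{\mathrm d}{\mathrm d\la}+\la-\frac14 .
\]
The difference of these two relations, for $\alpha=k-\nu$, gives
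\begin{equation}\label{rec}
\la^2\phi_k=\phi_{k+2}+(k-\nu)\phi_{k+1}.
\end{equation}
The upper relation for $\alpha=-\nu$ and the lower one for $\alpha=1-\nu$ give
\begin{equation}\label{ode}
\cD\Phi=A\Phi,\qquad
\Phi(\la):=\begin{bmatrix}\phi_1(\la)\\ \phi_2(\la)\end{bmatrix},\qquad
A:=\begin{bmatrix}-\nu/2&1\\ z&\nu/2\end{bmatrix},\qquad z=\la^2.
\end{equation}

\begin{lemma}\label{lemmaU}
We have $\cU(\la^2)\Phi(\la)=\la\,\Phi(\la)$.
\end{lemma}

\noindent The proof is in Sec.~\ref{secproofU}. Thus $\Phi(\la)$ and $\Phi(-\la)$ are eigenvectors of $\cU(\la^2)$ with eigenvalues $\la$ and $-\la$, and so they form a basis over $\C((\la^{-1}))$. The dual basis is $\eta(\la),\eta(-\la)$, where the row vector $\eta$ is defined by
\[
\eta(\la)\Phi(\la)=1,\qquad\eta(\la)\Phi(-\la)=0 .
\]
Moreover
\begin{equation}\label{proj}
2\la\,\Phi(\la)\eta(\la)=\la\one+\cU(\la^2),
\end{equation}
because the two sides agree on $\Phi(\pm\la)$.

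\subsection{Interpolation at pairs of opposite points}

Fix $n\geq1$. Let $\F$ be the field of fractions of $\C[[\la_1^{-1},\dots,\la_n^{-1}]]$, adjoin to it commuting variables $\eps_1,\dots,\eps_n$ with $\eps_j^2=0$, and set
\[
z_j:=\la_j^2,\qquad x_j:=\la_j-\eps_j,\qquad j=1,\dots,n .
\]
We use \eqref{deftau} with $N=2n$ at the points $(\bx,-\bl)=(x_1,\dots,x_n,-\la_1,\dots,-\la_n)$. This substitution makes sense in formal series, since $x_j^{-1}=\la_j^{-1}+\eps_j\la_j^{-2}$. Opposite points cancel in the odd power sums, and the times become
\[
t^\eps_\ell=\sum_{j=1}^n\eps_j\,z_j^{-\ell-1}.
\]
By Taylor's formula and \eqref{defS},
\begin{equation}\label{taylor}
S_n=[\eps_1\cdots\eps_n]\,\log\tau(\bt^\eps;\nu),
\end{equation}
where the bracket extracts a coefficient. To compute the right--hand side, introduce the Lagrange polynomials
\begin{equation}\label{lagrange}
L_i(z):=\frac1{w_i}\prod_{k\neq i}(z-z_k),\qquad w_i:=\prod_{k\neq i}(z_i-z_k),\qquad L_i(z_j)=\delta_{ij}.
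\end{equation}

\begin{shaded}
\begin{proposition}\label{propdet}
We have
\begin{equation}\label{key}
\tau(\bt^\eps;\nu)=\frac{\Delta(\bl,-\bl)}{\Delta(\bx,-\bl)}\,
\det\left[L_i(x_j^2)\,\eta(\la_i)\Phi(x_j)\right]_{i,j=1}^n .
\end{equation}
\end{proposition}
\end{shaded}

\noindent This is proved in Sec.~\ref{secproofdet}. The matrix in \eqref{key} is the identity at $\eps=0$, and Thm.~\ref{thm} follows in Sec.~\ref{secproofthm} by expanding its logarithm.

\subsection{Relation with earlier work}\label{secearlier}

Bertola and Ruzza \cite{BR19} identify the determinant \eqref{deftau} with an isomonodromic tau function by means of Schlesinger transformations. They then pass to a limiting Riemann--Hilbert problem and differentiate the Jimbo--Miwa--Ueno formula inductively, and they compute $\cU$ by a Laplace transform. The isomonodromic identification and the Virasoro constraints are separate results of their paper, which we neither use nor reprove.

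Dubrovin, Yang and Zagier \cite{DYZ21} obtained the formul\ae\ independently, in another normalization, from the matrix resolvent theory of the KdV hierarchy \cite{BDY16}. To apply their result to \eqref{deftau} one also needs to know that this series is a KdV tau function and satisfies the first Virasoro constraint \cite{MMS96,Al18}.

A third route uses Zhou's formula \cite{Zh15} for the correlators of a KP tau function. It rests on Sato's theory and the boson--fermion correspondence, and requires the fermionic two--point kernel of the model, for which see \cite{DYZ21}. A BKP version for the gBGW tau function is given in \cite{WYZ23}.

Each of these proofs first places $\tau$ in an integrable system and then applies the theory of that system. Here both steps are replaced by one change of basis in a finite determinant.

Several of our ingredients have precedents. Prop.~\ref{propdet} is a form of a Cauchy--type identity of Okada \cite[Thm.~4.2]{Ok98}, see also \cite{IOTZ06}. In the language of tau functions it is the determinantal Fay identity, or Wick's theorem, at $\bt=0$. Braden, Mironov and Morozov \cite{BMM01} used the reflection $\la\mapsto-\la$ to combine Wick's theorem with the determinant representation of a KdV tau function. The passage from determinants to cyclic sums is familiar from random matrix theory \cite{BE09,EKR15}, and a projection on terms of fixed parity, like our last step, occurs in \cite{WYZ23}. Finally, the relations \eqref{rec} and \eqref{ode}, the equation \eqref{lax} below and a statement equivalent to Lemma~\ref{lemmaU} all appear in \cite{BR19}. Our contribution is the direct derivation of the theorem from \eqref{deftau}, and none of these results is assumed in it. For Hermitian matrix models, a direct proof of analogous formul\ae\ by a different method, based on orthogonal polynomials, was recently given in \cite{YZZ26}.

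\section{Proofs}\label{secproofs}

\subsection{Proof of Lemma \ref{lemmaU}}\label{secproofU}

Write
\[
\cU=\begin{bmatrix}a&b\\ c&-a\end{bmatrix},\qquad
a=\sum_{k\geq0}a_kz^{-k},\quad b=\sum_{k\geq0}b_kz^{-k},\quad c=\sum_{k\geq0}c_kz^{1-k}.
\]
From \eqref{defU} we read off $b_0=c_0=1$ and, for $k\geq0$,
\begin{gather}
2a_k=\left(k+\tfrac12-\nu\right)b_k=\left(\tfrac12-\nu-k\right)c_k,\label{coeff1}\\
b_{k+1}=\frac{2k+1}{4(k+1)}\left(k+\tfrac12+\nu\right)a_k,\qquad
c_{k+1}=-\frac{2k+1}{4(k+1)}\left(k+\tfrac32-\nu\right)a_k.\label{coeff2}
\end{gather}
Hence
\begin{equation}\label{lax}
z\frac{\mathrm d\,\cU}{\mathrm dz}-\frac12\,\cU
=\begin{bmatrix}c-zb&-2a-\nu b\\ 2za+\nu c&zb-c\end{bmatrix}=[A,\cU].
\end{equation}
Indeed, the off--diagonal entries of the first equality are \eqref{coeff1}. The diagonal ones say that $b_0=c_0$ and $b_{k+1}-c_{k+1}=(k+\frac12)a_k$, which follows from \eqref{coeff2}.

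Since $\frac\la2\frac{\mathrm d}{\mathrm d\la}=z\frac{\mathrm d}{\mathrm dz}$, equation \eqref{lax} means that $\la^{-1}\cU$ commutes with $\cD-A$. So $\psi:=\la^{-1}\cU\Phi-\Phi$ solves $\cD\psi=A\psi$, that is,
\[
\psi_2=\left(\cD+\tfrac\nu2\right)\psi_1,\qquad\left(\cD^2-\la^2-\tfrac{\nu^2}4\right)\psi_1=0 .
\]
The last operator sends $\la^m$ to $m\la^{m+1}+\cO(\la^m)$, so a nonzero $\psi_1$ would have leading exponent $0$. But $\psi_1=\la^{-1}(a\phi_1+b\phi_2)-\phi_1=\cO(\la^{-1})$. Therefore $\psi_1=0$, and then $\psi_2=0$.\qed

\subsection{Proof of Prop.~\ref{propdet}}\label{secproofdet}

The rows of the determinant \eqref{deftau} are the functions $\phi_1(x),\dots,\phi_{2n}(x)$ evaluated at the $2n$ points $(\bx,-\bl)$. By \eqref{rec}, a unitriangular row transformation replaces these functions by the entries of the vectors
\[
\Phi(x),\quad x^2\Phi(x),\quad\dots,\quad x^{2n-2}\Phi(x).
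\]
The $L_i$ are a basis of the polynomials of degree less than $n$, and for each $i$ the vectors $\eta(\pm\la_i)$ are a basis of the row vectors. So a further invertible row transformation over $\F$ produces the $2n$ functions
\[
L_i(x^2)\,\eta(\la_i)\Phi(x)\quad(1\leq i\leq n),\qquad
L_i(x^2)\,\eta(-\la_i)\Phi(x)\quad(1\leq i\leq n).
\]
At $x=-\la_j$ those of the first group vanish, and those of the second equal $\delta_{ij}$. The matrix is now block triangular with one diagonal block equal to the identity. Hence
\[
\Delta(\bx,-\bl)\,\tau(\bt^\eps;\nu)=C\,\det\left[L_i(x_j^2)\,\eta(\la_i)\Phi(x_j)\right]_{i,j=1}^n
\]
for some $C\in\F$. Setting $\eps=0$ gives $C=\Delta(\bl,-\bl)$.\qed

\subsection{Proof of Thm.~\ref{thm}}\label{secproofthm}

\subsubsection{One--point function}

For $n=1$ the right--hand side of \eqref{key} is $\frac{2\la}{2\la-\eps}\,\eta(\la)\Phi(\la-\eps)$. Using in turn \eqref{taylor}, \eqref{ode}, and \eqref{proj} with $\tr A=0$, we find
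\[
S_1=\frac1{2\la}-\eta\,\frac{\mathrm d\Phi}{\mathrm d\la}
=2-\frac2\la\,\eta A\Phi
=2-\frac{\tr(A\,\cU)}z
=2-b+\frac{\nu a-c}z .
\]
By \eqref{coeff2}, the coefficient of $z^{-\ell-1}$ is
\[
\nu a_\ell-b_{\ell+1}-c_{\ell+1}
=\left(\nu-\frac{(2\ell+1)(2\nu-1)}{4(\ell+1)}\right)a_\ell
=\frac{\ell+\frac12+\nu}{2(\ell+1)}\,a_\ell .
\]
This is \eqref{onepoint}, because $a_\ell=\frac{(2\ell-1)!!}{2^{3\ell+1}\ell!}\left(\frac12-\nu\right)_{\ell+1}\left(\frac12+\nu\right)_\ell$.

\subsubsection{\texorpdfstring{$n$}{n}--point function}

Let $n\geq2$. The $j$th column of the matrix in \eqref{key} involves only $\eps_j$, so the matrix is $\one+X$ with $X_{ij}=B_{ij}\eps_j$ and $B_{ij}\in\F$. For $i\neq j$ we have $L_i(z_j)=0$, and \eqref{lagrange} gives
\begin{equation}\label{B}
B_{ij}=-2\la_jL_i'(z_j)\,\eta(\la_i)\Phi(\la_j)
=\frac{w_j}{w_i}\,\frac{2\la_j\,\eta(\la_i)\Phi(\la_j)}{z_i-z_j}.
\end{equation}
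In the expansion $\log\det(\one+X)=\sum_{m\geq1}\frac{(-1)^{m-1}}m\tr X^m$, the monomial $\eps_1\cdots\eps_n$ arises only for $m=n$, from the terms whose indices are all distinct. Thus
\[
[\eps_1\cdots\eps_n]\log\det(\one+X)
=\frac{(-1)^{n-1}}n\sum_{\iota\in\mathfrak S_n}B_{\iota_1\iota_2}B_{\iota_2\iota_3}\cdots B_{\iota_n\iota_1}.
\]
Insert \eqref{B}. The factors $w_j$ cancel around each cycle. The remaining numerator is the trace of the product of the matrices $2\la_j\Phi(\la_j)\eta(\la_j)$ in the order $j=\iota_1,\dots,\iota_n$, and these matrices are given by \eqref{proj}.

Each linear factor of $\Delta(\bx,-\bl)$ involves at most two of the $\eps_j$. So the prefactor in \eqref{key} contributes to \eqref{taylor} only for $n=2$, through the factor $x_2-x_1$, and its contribution is
\[
-[\eps_1\eps_2]\log\left(1+\frac{\eps_1-\eps_2}{\la_2-\la_1}\right)=-\frac1{(\la_1-\la_2)^2}.
\]
Altogether,
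\begin{equation}\label{almost}
S_n=\frac{(-1)^{n-1}}n\sum_{\iota\in\mathfrak S_n}
\frac{\tr\big((\la_{\iota_1}\one+\cU(z_{\iota_1}))\cdots(\la_{\iota_n}\one+\cU(z_{\iota_n}))\big)}
{(z_{\iota_1}-z_{\iota_2})\cdots(z_{\iota_n}-z_{\iota_1})}
-\frac{\delta_{n,2}}{(\la_1-\la_2)^2}.
\end{equation}

Finally, average \eqref{almost} over the $2^n$ automorphisms $\la_j\mapsto\pm\la_j$ of $\F$. They fix $S_n$, $z_j$ and $\cU(z_j)$. Each summand $\la_j\one$ occurs in exactly one factor of each trace, so it drops out. The average of $(\la_1-\la_2)^{-2}$ is
\[
\frac12\left(\frac1{(\la_1-\la_2)^2}+\frac1{(\la_1+\la_2)^2}\right)=\frac{z_1+z_2}{(z_1-z_2)^2}.
\]
This proves \eqref{npoint}.\qed

\appendix

\section{Consistency of the definition}\label{app}

Let $\tau_N(x_1,\dots,x_N)$ be the ratio in \eqref{deftau}, with $\tau_0=1$, and write its denominator as $\det[x_j^{k-1}]_{k,j=1}^N$. Divide the $j$th column of both determinants by $x_j^{N-1}$. The numerator becomes an alternating power series in the $x_j^{-1}$, and the denominator becomes their Vandermonde determinant up to sign. So $\tau_N$ is a symmetric power series in the $x_j^{-1}$. At $x_N^{-1}=0$ both last columns equal $(0,\dots,0,1)^\top$, and $\tau_N$ reduces to $\tau_{N-1}$. Consequently there is a unique formal series $T(p_1,p_2,\dots)$, with constant term $1$, which gives $\tau_N$ for every $N$ under the substitution $p_m=\sum_jx_j^{-m}$.

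It remains to show that $T$ does not involve $p_2,p_4,\dots$. In the numerator of $\tau_{N+2}(y,-y,x_1,\dots,x_N)$, relation \eqref{rec} allows us to replace the rows $\phi_{k+2}(x)$ by $(x^2-y^2)\phi_k(x)$ for $1\leq k\leq N$. The matrix becomes block triangular, and we get
\[
\tau_{N+2}(y,-y,x_1,\dots,x_N)=\frac{W(y)}{-2y}\,\tau_N(x_1,\dots,x_N),\qquad W(y):=\det[\Phi(y),\Phi(-y)].
\]
From \eqref{ode} and $\tr A=0$ we obtain $yW'=W$, so $W$ equals its leading term $-2y$. Hence $T$ is invariant under the simultaneous shifts $p_{2m}\mapsto p_{2m}+2y^{-2m}$, $m\geq1$. If $m$ were the least index for which $T$ depends on $p_{2m}$, the coefficient of $y^{-2m}$ would give $2\,\pa T/\pa p_{2m}=0$, a contradiction. Thus $T$ is a series in the variables $t_\ell=p_{2\ell+1}/(2\ell+1)$ alone, and this series is $\tau(\bt;\nu)$.

\end{document}
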